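\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,cite,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\loc}{loc}
\def\F{\mathbb{F}}

\title{Multicast over a fixed field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every multicast network has a linear code that attains the min-cut bound, but the field needed can grow with the number of receivers. Yin, Wang, Li, Wang and Xue conjectured that it stays bounded when the network excludes a fixed minor, and proved this for two messages. We prove it for \emph{any} fixed number of messages when the excluded minor is planar, equivalently, for networks of bounded treewidth. Moreover, every large enough field of a given characteristic will do. The case of a non-planar excluded minor remains open.
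\end{abstract}

\maketitle

\section{Introduction}
A theorem of Ahlswede, Cai, Li and Yeung says that a source can send $h$ messages to several receivers at once as soon as it can send them to each receiver separately, provided that the nodes of the network may mix what they receive \cite{ACLY}. Linear mixing over a finite field is enough \cite{LYC,KM}, and any field with more elements than there are receivers will serve \cite{KM,Jaggi}. In general no fixed field suffices, even for two messages \cite{FS}. This leads to the question: for which families of graphs does one finite field serve all networks in the family, regardless of their size?

We first fix the terminology. A \emph{network} is a finite acyclic directed multigraph with a distinguished vertex $s$, the \emph{source}, which no edge enters. Minors and treewidth refer to the underlying simple undirected graph. For a vertex $v\ne s$, let $\mu(v)$ be the maximum number of edge-disjoint directed paths from $s$ to $v$.

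A \emph{code of rate $h$} over a field $k$ assigns a vector $f_e\in k^h$ to each edge $e$, so that every vector leaving a vertex $u\neq s$ lies in the span of the vectors entering $u$. If the source holds $x\in k^h$, then $e$ carries the symbol $\langle f_e,x\rangle$. The code is \emph{optimal} if for every $v\ne s$ the vectors entering $v$ span a space of dimension at least $\min(h,\mu(v))$. Under an optimal code every vertex with $\mu(v)\ge h$ recovers $x$, so there is no need to single out a set of receivers.

\begin{definition}\label{def:solvable}
A family of networks is \emph{$h$-solvable over $k$} if each of its members has an optimal code of rate $h$ over $k$.
\end{definition}

Yin, Wang, Li, Wang and Xue \cite{Yin} conjectured that the field size needed for multicast is bounded in terms of an excluded minor; this is the qualitative form of their \emph{NC-Minor Conjecture}. They proved it for $h=2$. For arbitrary $h$ they proved it for networks with no $K_4$ minor, that is, of treewidth at most $2$, where no mixing is needed at all. To our knowledge, no bound independent of the size of the network was known for $h\geq 3$ and treewidth $3$. We give such a bound for every rate and every treewidth.

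\begin{theorem}\label{thm:tw}
For every prime $p$ and all positive integers $h,w$ there is a number $q_0$ such that the networks of treewidth at most $w$ are $h$-solvable over $\F_q$, for every power $q\ge q_0$ of $p$.
\end{theorem}

Robertson and Seymour showed that, for every planar graph $H$, the graphs with no $H$ minor have bounded treewidth \cite{RS}. Hence the conjecture holds, at each fixed rate, in every minor-closed family that does not contain all planar graphs:

\begin{corollary}\label{cor:minor}
For every planar graph $H$ and every $h$ there is a finite field over which the networks with no $H$ minor are $h$-solvable.
\end{corollary}

This falls short of the full conjecture in two respects: $H$ has to be planar, and the field depends on $h$.

Theorem~\ref{thm:tw} follows from a statement that does not mention networks. A polynomial is \emph{multi-affine} if it has degree at most one in each variable.

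\begin{theorem}\label{thm:tree}
For every prime $p$ and all positive integers $n,\delta$ there is a number $q_0$ with the following property. Let $T$ be a finite tree. For each node $i$ of $T$, let $\varphi_i$ be an $n$-tuple of multi-affine polynomials in $\F_p[\lambda_1,\dots,\lambda_N]$, and let $g_i\in\F_p[X_1,\dots,X_n]$ have degree at most $\delta$ and satisfy $g_i(\varphi_i)\neq0$.

Then for every power $q\ge q_0$ of $p$ there are points $a_i\in\F_q^n$ such that

(N) $g_i(a_i)\ne0$ for every node $i$, and

(R) if the nodes $i,j$ are equal or adjacent, then every polynomial over $\F_p$ that vanishes at $(\varphi_i,\varphi_j)$ vanishes at $(a_i,a_j)$.
\end{theorem}

The point is that $q_0$ depends neither on $T$ nor on $N$.

Let us remark on why the case $h\ge3$ needs a new method. For $h=2$, a vertex that receives anything either knows the whole message or can only repeat one symbol, and the problem reduces to graph colouring \cite{FS}. This is how Xiahou, Li and Wu showed that $\F_3$ suffices for two messages in planar networks \cite{XLW}. For $h\ge 3$, partial information can be remixed along arbitrarily long paths, and new phenomena appear: a network can be solvable over $\F_7$ and not over $\F_8$ \cite{Sun}. The algorithm of \cite{Jaggi} chooses the vectors in the direction of the edges, and each receiver downstream may rule out one choice. We instead choose them along a tree decomposition, so that a vector may be fixed long before the vectors from which it is computed.

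Extending partial solutions along a tree is the standard local consistency method of constraint satisfaction, see e.g.~\cite{DKV}. Our task is to find a family of partial solutions over a fixed field that is closed under extension.

\textbf{Outline}: Section~\ref{sec:prelim} collects preliminaries. In Section~\ref{sec:finite} we show that multi-affine tuples of a given length have only finitely many algebraic types. Theorem~\ref{thm:tree} is proved in Section~\ref{sec:tree} and Theorem~\ref{thm:tw} in Section~\ref{sec:networks}. Section~\ref{sec:conclude} lists open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Trees and codes}
A \emph{tree decomposition} of a graph consists of a tree $T$ and a set of vertices $\beta_i$, called a \emph{bag}, for each node $i$ of $T$. The two ends of each edge must lie in a common bag, and the bags containing a given vertex must form a nonempty subtree. The graph has \emph{treewidth} at most $w$ if it has a tree decomposition with all bags of size at most $w+1$.

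The \emph{generic code} of rate $h$ of a network is defined as follows. An edge $e$ leaving $s$ gets a vector $\Phi_e$ of $h$ new variables. An edge $e$ leaving $u\ne s$ gets the vector
\[
\Phi_e=\sum_{e'\text{ enters }u}\lambda_{e',e}\,\Phi_{e'},
\]
where the $\lambda_{e',e}$ are new variables. The codes over $k$ are exactly the results of substituting elements of $k$ for the variables. Each monomial in a coordinate of $\Phi_e$ records a directed path from $s$. Since a directed path in an acyclic graph repeats no edge, these coordinates are multi-affine.

Over an infinite field every network has an optimal code \cite{LYC,KM}. Indeed, sending distinct unit vectors along $r=\min(h,\mu(v))$ edge-disjoint paths to $v$ shows that some $r\times r$ minor of the generic vectors entering $v$ is a nonzero polynomial. Finitely many nonzero polynomials have a common non-root.

\subsection{Varieties}
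Fix the prime $p$, and an algebraically closed field $\Omega$ containing $\F_p(\lambda_1,\lambda_2,\dots)$. Topological words refer to the Zariski topology on $\Omega^a$. In particular, \emph{irreducible} means nonempty and geometrically irreducible. For $W\subseteq\Omega^a\times\Omega^b$ and $y\in\Omega^a$ we write
\[
W(y)=\{y'\in\Omega^b:\ (y,y')\in W\}.
\]
The \emph{locus} $\loc(\xi)$ of a tuple $\xi$ is the common zero set of all polynomials over $\F_p$ that vanish at $\xi$. A subfield $E$ of a field $K$ is \emph{separably closed in $K$} if it contains every element of $K$ that is separably algebraic over it.

We use three standard facts; see \cite[\S\S4.5, 9.5, 9.7]{EGA}.

(F1) Projections of constructible sets are constructible. If $W$ is closed and $W'\subseteq W$ is constructible, then the set of $y$ for which $W(y)$ is irreducible, and the set of $y$ for which $W'(y)$ is dense in $W(y)$, are constructible. These sets are defined over $\F_p$ when $W$ and $W'$ are. The finite fibres of a given constructible set have bounded size.

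(F2) Let $\xi,\xi'$ be tuples in $K=\F_p(\lambda_1,\dots,\lambda_N)$. The fibre of $\loc(\xi,\xi')$ over $\xi$ is the zero set of the polynomials over $\F_p(\xi)$ that vanish at $\xi'$. It is irreducible if $\F_p(\xi)$ is separably closed in $K$. Taking $\xi$ empty shows that $\loc(\xi')$ is irreducible.

(F3) A constructible subset of $\loc(\xi)$ that is defined over $\F_p$ and contains $\xi$ contains an open subset of $\loc(\xi)$ with the same two properties.

Rational points are supplied by the following consequence of the Lang--Weil estimate \cite{LW}.

\begin{lemma}\label{lem:LW}
Let $W\subseteq\Omega^a\times\Omega^b$ be closed and let $Z\subseteq\Omega^b$ be constructible, both defined over $\F_p$. Then the following holds for every large enough power $q$ of $p$. If $y\in\F_q^a$, the fibre $W(y)$ is irreducible, and $Z\cap W(y)$ is dense in $W(y)$, then $Z\cap W(y)$ contains a point of $\F_q^b$.
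\end{lemma}

\begin{proof}
Write $Z$ as a finite union of sets $C\setminus\{g=0\}$, with $C$ closed and $g$ a polynomial. One of these sets meets $W(y)$ in a dense subset. For it, $W(y)\subseteq C$ and $g$ does not vanish identically on $W(y)$. Let $m=\dim W(y)$.

The variety $W(y)$ is defined over $\F_q$. By B\'ezout's inequality, the degrees of $W(y)$ and of $W(y)\cap\{g=0\}$ are bounded in terms of $W$ and $Z$. So by \cite{LW} the first has $q^m+O(q^{m-1/2})$ rational points, while the second, having smaller dimension, has $O(q^{m-1})$. The implied constants do not depend on $y$ or $q$.
\end{proof}

\section{Finitely many loci}\label{sec:finite}
There are infinitely many $n$-tuples of multi-affine polynomials, because the number of variables is not bounded. We show that all but at most $n$ of the variables can be given values in one fixed finite field without changing the locus.

We fix the variables one at a time, each time avoiding a bounded number of values. The same device places a vertex of bounded degree in a fixed finite set in the work of Adiprasito and Nevo on rigidity \cite{AN}. Substitutions that preserve algebraic independence are studied in \cite{BMS}.

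\begin{lemma}\label{lem:specialize}
For every $r$ there is a number $b(r)$ with the following property. Let $k\subseteq\Omega$ be a finite field with more than $b(r)$ elements, and let $\psi_1,\dots,\psi_r\in k[\lambda_1,\dots,\lambda_N]$ be multi-affine and algebraically independent over $k$. Then one can substitute elements of $k$ for all but $r$ of the variables so that $\psi_1,\dots,\psi_r$ remain algebraically independent.
\end{lemma}

\begin{proof}
Assume $r\ge1$. The $r$-tuples $\chi$ of multi-affine polynomials over $\Omega$ in the variables $x=(x_1,\dots,x_r)$ and $z$ form an affine space of dimension $r2^{r+1}$. Call $c\in\Omega$ \emph{bad} for $\chi$ if the map $x\mapsto\chi(x,c)$ does not have dense image in $\Omega^r$. By (F1) the pairs $(\chi,c)$ with $c$ bad for $\chi$ form a constructible set. Hence there is $b(r)$ such that every $\chi$ with finitely many bad values has at most $b(r)$ of them.

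We now argue by induction on $N$; for $N=r$ there is nothing to prove. Let $N>r$. Some $N-r$ of the variables complete $\psi=(\psi_1,\dots,\psi_r)$ to a transcendence basis of $k(\lambda_1,\dots,\lambda_N)$ over $k$. Call one of these variables $z$ and the others $u$, and call the $r$ remaining variables $x$.

View $\psi$ as a tuple $\chi(x,z)$ with coefficients in $k(u)\subseteq\Omega$. Its entries are algebraically independent over $k(u,z)$, so a value of $z$ that is transcendental over $k(u)$ is not bad. The set of bad values is constructible and defined over $k(u)$. It is therefore finite, and has at most $b(r)$ elements.

Choose $c\in k$ that is not bad. After the substitution $z=c$ the polynomials are multi-affine in $N-1$ variables, and they are algebraically independent over $k(u)$, hence over $k$. The induction hypothesis applies to them.
\end{proof}

Knowing the locus of a tuple is not quite enough for our purposes. For example, a rational value of $(x+y,xy)$ need not come from a rational value of $(x,y)$. To prevent such failures we enlarge each tuple by one coordinate.

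\begin{proposition}\label{prop:finite}
For every $n$ there is a finite list of varieties with the following property. For every $N$ and every $n$-tuple $\varphi$ of multi-affine polynomials in $\F_p[\lambda_1,\dots,\lambda_N]$, there is an element $\theta$ of $K=\F_p(\lambda_1,\dots,\lambda_N)$ such that

(i) $\theta$ is algebraic over $\F_p(\varphi)$,

(ii) $\F_p(\varphi,\theta)$ is separably closed in $K$, and

(iii) $\loc(\varphi,\theta)$ is on the list.
\end{proposition}

\begin{proof}
Fix a finite field $k\subseteq \Omega$ with more than $\max_{r\le n}b(r)$ elements.

\textbf{First}, we construct the list. Consider the triples $(r,\psi,E')$ in which
\begin{itemize}
\item $0\le r\le n$;
\item $\psi$ is an $n$-tuple of multi-affine polynomials in $k[x_1,\dots,x_r]$ such that $\F_p(\psi)$ has transcendence degree $r$;
\item $E'$ is a subfield of $k(x_1,\dots,x_r)$ that contains $\F_p(\psi)$ and is separable over it.
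\end{itemize}
There are finitely many choices of $r$ and $\psi$. For each choice, $k(x_1,\dots,x_r)$ is a finite extension of $\F_p(\psi)$. Its maximal separable subextension is finite and separable, so has finitely many intermediate fields. Thus there are finitely many triples. For each of them choose $\theta'$ with $E'=\F_p(\psi,\theta')$, and put $\loc(\psi,\theta')$ on the list.

\textbf{Second}, we find $\theta$ for a given $\varphi$. Let $E$ be the field of all elements of $K$ that are separably algebraic over $\F_p(\varphi)$. It is separably closed in $K$. It is finite over $\F_p(\varphi)$, as $K$ is finitely generated, so $E=\F_p(\varphi,\theta_0)$ for some $\theta_0$. After multiplying $\theta_0$ by a nonzero element of $\F_p[\varphi]$, we may assume that it is integral over $\F_p[\varphi]$. As the polynomial ring is integrally closed, the ring $R=\F_p[\varphi,\theta_0]$ is contained in $\F_p[\lambda_1,\dots,\lambda_N]$.

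Let $r$ be the transcendence degree of $E$, and choose $r$ algebraically independent entries of $\varphi$. Lemma~\ref{lem:specialize} gives a substitution
\[
\rho:\F_p[\lambda_1,\dots,\lambda_N]\longrightarrow k[x_1,\dots,x_r]
\]
that keeps them independent. The finitely generated domains $R$ and $\rho(R)$ then both have transcendence degree $r$, so $\rho$ is injective on $R$. Hence $\rho|_R$ extends to an embedding $\sigma:E\to k(x_1,\dots,x_r)$.

Now $(r,\sigma(\varphi),\sigma(E))$ is one of the triples above. Let $\theta'$ be the element chosen for it, and let $\theta=\sigma^{-1}(\theta')$. Then $\F_p(\varphi,\theta)=E$, which gives (i) and (ii), and $\loc(\varphi,\theta)=\loc(\sigma(\varphi),\theta')$, which gives (iii).
\end{proof}

We call such a tuple $\eta=(\varphi,\theta)$ a \emph{completion} of $\varphi$.

\begin{corollary}\label{cor:triples}
For fixed $n$, only finitely many varieties occur as $\loc(\eta,\eta',\eta'')$, where $\eta,\eta',\eta''$ are completions of multi-affine $n$-tuples in the same, arbitrarily large, set of variables.
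\end{corollary}

\begin{proof}
Let $\varphi,\varphi',\varphi''$ be the three tuples. By Proposition~\ref{prop:finite} for $3n$, there are finitely many possibilities for $Z=\loc(\varphi,\varphi',\varphi'')$. By the same proposition for $n$, there are finitely many possibilities for $\loc(\eta)$, $\loc(\eta')$ and $\loc(\eta'')$.

Fix these four varieties. They determine, for each of the three added coordinates, a nonzero polynomial over the function field $\F_p(Z)$ of which it is a root. There are finitely many triples of such roots in an algebraic closure of $\F_p(Z)$, and each triple determines the locus.
\end{proof}

\section{Points along a tree}\label{sec:tree}
We now prove Theorem~\ref{thm:tree}. Call a family of sets \emph{bounded} if its members come from a finite list that depends only on $p,n,\delta$.

Choose a completion $\eta_i=(\varphi_i,\theta_i)$ for each node $i$. For any nodes $i,m,j$, not necessarily distinct or adjacent, put
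\[
Y_i=\loc(\eta_i),\qquad Y_{ij}=\loc(\eta_i,\eta_j),\qquad Y_{imj}=\loc(\eta_i,\eta_m,\eta_j).
\]
Each of $Y_i$, $Y_{im}$, $Y_{ij}$ and $Y_{mj}$ is the closure of a projection of $Y_{imj}$. By Corollary~\ref{cor:triples}, all these varieties form a bounded family.

Consider the following condition on a point $y\in Y_i$:

$(*)$ the fibre $Y_{imj}(y)$ is irreducible, and its two projections are dense in $Y_{im}(y)$ and in $Y_{ij}(y)$, respectively.

By (F1) this condition is constructible and defined over $\F_p$. It holds at $y=\eta_i$, by (F2) and Proposition~\ref{prop:finite}(ii). So by (F3) it holds on an open subset $U(Y_{imj})$ of $Y_i$ that is defined over $\F_p$ and contains $\eta_i$. The condition depends only on the variety $Y_{imj}$, so we may choose one such open set, once and for all, for each variety in Corollary~\ref{cor:triples}. Regard $g_i$ as a polynomial in the first $n$ coordinates of $Y_i$, and define
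\begin{align*}
U_i&=\{y\in Y_i:\ g_i(y)\ne0\}\cap\bigcap_{m,j}U(Y_{imj}),\\
G_i&=\{y\in U_i:\ Y_{ij}(y)\cap U_j\ne\emptyset\ \text{ for every node } j\}.
\end{align*}

The set $U_i$ is open in $Y_i$ and contains $\eta_i$. It is determined by $g_i$, for which there are finitely many choices, and by a subset of the list in Corollary~\ref{cor:triples}. So the sets $U_i$ form a bounded family.

The set $G_i$ is constructible and defined over $\F_p$. It is determined by $U_i$ and by the set of pairs $(Y_{ij},U_j)$, so the sets $G_i$ form a bounded family as well. It contains $\eta_i$, because $\eta_j\in Y_{ij}(\eta_i)\cap U_j$. Hence $G_i$ is dense in $Y_i$.

A point of $G_i$ can reach the set $U_j$ of any other node in one step. One might expect that reaching $G_j$ requires a further condition, and so on without end. The key fact is that it does not.

\begin{lemma}\label{lem:closed}
Let $i,m$ be nodes and let $y\in G_i$. Then $Y_{im}(y)$ is irreducible, and $G_m\cap Y_{im}(y)$ is dense in it.
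\end{lemma}

\begin{proof}
Fix a node $j$, and let $W=Y_{imj}(y)$. As $y\in U_i$, condition $(*)$ holds. So $W$ is irreducible, and so is $Y_{im}(y)$, the closure of its first projection.

As $y\in G_i$, the open subsets $U_m\cap Y_{im}(y)$ of $Y_{im}(y)$ and $U_j\cap Y_{ij}(y)$ of $Y_{ij}(y)$ are nonempty. Both projections of $W$ are dense, so the preimages of these subsets in $W$ are nonempty and open. Their intersection
\[
O_j=\{(y',y'')\in W:\ y'\in U_m,\ y''\in U_j\}
\]
is therefore a dense open subset of $W$. Its first projection $P_j$ is a dense constructible subset of $Y_{im}(y)$.

Every point of $W$ lies in $Y_{mj}$. Hence every $y'\in P_j$ satisfies $y'\in U_m$ and $Y_{mj}(y')\cap U_j\neq\emptyset$. It follows that
\[
\bigcap_j P_j\subseteq G_m\cap Y_{im}(y).
\]
A finite intersection of dense constructible subsets of an irreducible variety is dense, and the lemma follows.
\end{proof}

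\begin{proof}[Proof of Theorem~\ref{thm:tree}]
The pairs $(Y_i,G_i)$ and $(Y_{im},G_m)$ form bounded families. So there is $q_0=q_0(p,n,\delta)$ such that the conclusion of Lemma~\ref{lem:LW} holds for all of them, with $a=0$ for the former, whenever $q\geq q_0$ is a power of $p$. Fix such a $q$.

Root the tree at a node $o$. As $Y_o$ is irreducible and $G_o$ is dense in it, $G_o$ contains an $\F_q$-point $y_o$. Suppose an $\F_q$-point $y_i\in G_i$ has been chosen, and let $m$ be a child of $i$. By Lemmas~\ref{lem:closed} and~\ref{lem:LW} there is an $\F_q$-point $y_m\in G_m\cap Y_{im}(y_i)$. Continuing, we obtain a point $y_i\in G_i$ for every node, with $(y_i,y_m)\in Y_{im}$ for every edge $im$ of $T$.

Let $a_i$ consist of the first $n$ coordinates of $y_i$. Then (N) holds because $y_i\in U_i$. Property (R) holds because $y_i\in Y_i$ for each node $i$ and $(y_i,y_m)\in Y_{im}$ for each edge $im$.
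\end{proof}

\begin{remark}
Some restriction on the degrees of the $\varphi_i$ is needed. Let $T$ be the path $1,2,\dots,q-1$, let $\varphi_i=(\lambda_1,\lambda_1^i)$, and let $g_i=X_1(X_2-1)$. Then (R) forces $a_i=(a,a^i)$ for a single $a\in\F_q$, and (N) fails at $i=q-1$.
\end{remark}

\section{Networks of bounded treewidth}\label{sec:networks}
We prove Theorem~\ref{thm:tw}. Let $q_0$ be given by Theorem~\ref{thm:tree} for
\[
n=(w+1)h^2,\qquad \delta=(w+1)h,
\]
and let $q\ge q_0$ be a power of $p$. Let $D$ be a network of treewidth at most $w$.

\textbf{First}, we bound the in-degrees. Take an optimal code $f$ of rate $h$ for $D$ over the infinite field $\Omega$. For each vertex $v\neq s$, choose a set $B(v)$ of edges entering $v$ whose vectors form a basis for the span of all vectors entering $v$. Its size $r(v)$ satisfies
\[
\min(h,\mu(v))\le r(v)\le h,
\]
where $\mu$ is computed in $D$. Let $D'$ be the network on the same vertices whose edges are those in the sets $B(v)$. The restriction of $f$ is a code for $D'$, since the span at each vertex is unchanged.

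Let $\Phi$ be the generic code of $D'$, with coefficients in $\F_p$. The restriction of $f$ is obtained from $\Phi$ by a substitution. So for each $v\neq s$ the vectors $\Phi_e$, $e\in B(v)$, are linearly independent. Choose an $r(v)\times r(v)$ minor $\Delta_v$ of the matrix formed by these vectors that is not identically zero; if $r(v)=0$, put $\Delta_v=1$.

\textbf{Second}, we apply Theorem~\ref{thm:tree}. Take a tree decomposition of $D$, with tree $T$ and bags $\beta_i$ of size at most $w+1$. Let $\varphi_i$ list the coordinates of the vectors
\[
\Phi_e,\qquad e\in B(v),\quad v\in\beta_i\setminus\{s\},
\]
padded with zeros to length $n$. These coordinates are multi-affine. Let $g_i$ be the product of the minors $\Delta_v$ over $v\in\beta_i\setminus\{s\}$, written as a polynomial in the entries of $\varphi_i$. It has degree at most $\delta$, and $g_i(\varphi_i)\ne0$. The theorem gives points $a_i\in\F_q^n$ satisfying (N) and (R).

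\textbf{Third}, we assemble a code. Let $v\neq s$ and $e\in B(v)$. For each node $i$ with $v\in\beta_i$, the point $a_i$ has $h$ coordinates that correspond to $\Phi_e$. For two adjacent such nodes these coordinates agree, by (R). The nodes whose bags contain $v$ form a nonempty subtree, so all of them give the same vector, which we call $f'_e\in\F_q^h$. By (N), the vectors $f'_e$, $e\in B(v)$, are linearly independent.

Let $e$ be an edge of $D'$ from $u\ne s$ to $v$, and let $\beta_i$ be a bag containing $u$ and $v$. The $r(u)+1$ vectors $\Phi_e$ and $\Phi_{e'}$, $e'\in B(u)$, are linearly dependent. So all minors of size $r(u)+1$ of the matrix they form vanish. These are polynomial relations over $\F_p$ among the entries of $\varphi_i$, so by (R) they hold at $a_i$. Thus $f'_e$ and the $f'_{e'}$, $e'\in B(u)$, are linearly dependent. As the latter are independent, $f'_e$ lies in their span.

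Finally, put $f'_e=0$ on the edges of $D$ that are not in $D'$. Then $f'$ is a code for $D$ over $\F_q$. The vectors entering each $v\ne s$ span a space of dimension $r(v)\ge\min(h,\mu(v))$, so the code is optimal. \hfill$\square$

\begin{remark}
The field must depend on $w$, as the familiar combination networks show (see \cite{FS}). Join $s$ by single edges to $w$ relays, and join each pair of relays to a receiver of its own. This network has treewidth at most $w$. An optimal code of rate $2$ gives $w$ pairwise independent vectors in $\F_q^2$, so $q\ge w-1$.
\end{remark}

\section{Concluding remarks}\label{sec:conclude}
Lemma~\ref{lem:closed} holds for arbitrary pairs of nodes. The tree is used only to ensure that each new point is constrained by a single earlier one. In a planar grid this cannot be arranged, and the first case left open is the following.

\begin{problem}
Are the planar networks $3$-solvable over some finite field? Does $\F_3$ suffice? More generally, does Corollary~\ref{cor:minor} hold for every graph $H$?
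\end{problem}

For treewidth $2$, one field serves all rates \cite{Yin}. In our proof the tuples attached to the bags grow with $h$, and so does $q_0$.

\begin{problem}
For fixed $w\ge3$, can the number $q_0$ in Theorem~\ref{thm:tw} be chosen independently of $h$?
\end{problem}

The list in Proposition~\ref{prop:finite} is finite because we work over a fixed finite field. It grows with $p$, so the argument says nothing about large prime fields. We have also made no attempt to estimate its length.

\begin{problem}
Can $q_0$ be chosen independently of $p$? For fixed $h$, is it bounded by a polynomial in $w$?
\end{problem}

\end{document}
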